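# Derivation of the Zakharov System from the Acoustic Polaron Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons coupled to a quantized acoustic field through the deformation potential, in dimension $d\le3$ and with coupling constant of order $N^{-1/2}$. We prove that a condensate and a coherent phonon state evolve, as $N\to\infty$, according to the Zakharov system. This holds for data of any size, on every compact time interval on which the Zakharov solution is regular. In one dimension, where the limit equations are those of Davydov, no ultraviolet cutoff is needed. In two and three dimensions the cutoff $\Lambda$ tends to infinity with $N$, subject to $\log\Lambda=o(N)$ and $\Lambda=o(N)$, respectively. In these dimensions the coupling is more singular than in the Nelson model, and the energy per particle is in general not bounded below uniformly in $\Lambda$. We replace the missing stability by an exponential propagation estimate for the dressed dynamics.

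## 1. Introduction and main results

The Zakharov system
$$
i\partial_tu=-\Delta u+nu,\qquad \partial_t^2n-\Delta n=\lambda\Delta|u|^2 \tag{1.1}
$$
couples a Schrödinger wave to sound. It was introduced to describe Langmuir waves in plasmas [28], and in that setting Texier [26] derived it from the Euler–Maxwell equations. The same system is used for quantum particles in a deformable solid. In one dimension it is the continuum form of Davydov's equations for excitations of a molecular chain [8, 24]. There it is obtained by assuming that the state is the product of a particle wave function and a coherent phonon state. Such products do not solve the Schrödinger equation, and the accuracy of this ansatz has long been debated [6, 24].

Three linear couplings between particles and phonons are standard. In three dimensions their form factors behave like $|k|^{-1}$ (optical phonons), $|k|^{-1/2}$ (piezoelectric or Nelson coupling) and $|k|^{1/2}$ (the deformation potential [3]). For the first two, the classical equations have been derived in a many-particle limit without ultraviolet cutoff [1, 10, 17]. The third leads formally to (1.1), but to our knowledge no derivation was known in any dimension.

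In this paper we give such a derivation for $d=1,2,3$. Two features distinguish the problem from the earlier ones. The interaction is critical under scaling when $d=3$. Moreover, for $d\ge2$ the system can collapse, so conservation of energy gives no useful a priori bound.

### 1.1. The acoustic polaron Hamiltonian

Let $d\in\{1,2,3\}$ and $\mathcal H_N=L^2_{\rm sym}(\mathbb R^{dN})\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\mathbb R^d)$, with vacuum $\Omega$. We write
$$
\Phi(f)=a(f)+a^*(f),\qquad W(f)=e^{a^*(f)-a(f)},\qquad f_x(k)=e^{-ikx}f(k).
$$
The restrictions of $f$ to $|k|\le K$ and to $J<|k|\le K$ are denoted by $f^{\le K}$ and $f^{(J,K]}$. Fix $\lambda>0$ and set
$$
\omega(k)=|k|,\qquad v(k)=\Big(\frac{\lambda|k|}{2(2\pi)^d}\Big)^{1/2},\qquad g=N^{-1/2},\qquad p_j=-i\nabla_{x_j}.
$$
The Hamiltonian is
$$
H_N^\Lambda=H_0+g\sum_{j=1}^N\Phi\big(v^{\le\Lambda}_{x_j}\big),\qquad H_0=\sum_{j=1}^Np_j^2+d\Gamma(\omega). \tag{1.2}
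$$
For $\Lambda<\infty$ it is self-adjoint on $D(H_0)$. For $d=1$ a limit $H_N^\infty$ exists after subtraction of a divergent constant, see Section 4.

For $d\ge2$ the situation is different. The product state $u^{\otimes N}\otimes W(\sqrt N\alpha)\Omega$, with the optimal $\alpha$, has energy per particle
$$
\|\nabla u\|^2-\tfrac\lambda2\big\|\mathbf 1(|p|\le\Lambda)|u|^2\big\|^2 .
$$
Concentrating $u$ on the length scale $\Lambda^{-1}$ gives $\inf\operatorname{spec}H_N^\Lambda\le-cN\Lambda^d$ for large $\Lambda$. This holds for every $\lambda$ if $d=3$, and for large $\lambda$ if $d=2$. The perturbative self-energy is only of order $\Lambda^{d-1}$, so subtracting it does not restore stability.

### 1.2. Main results

Put $\rho_t=|u_t|^2$ and $\hat\rho_t(k)=\int e^{-ikx}\rho_t(x)\,dx$. The classical equations associated with (1.2) are
$$
i\partial_tu_t=(-\Delta+n_t)u_t,\qquad i\partial_t\alpha_t=\omega\alpha_t+v\hat\rho_t,\qquad n_t(x)=2\operatorname{Re}\langle v_x,\alpha_t\rangle. \tag{1.3}
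$$
The function $z=2\langle v_x,\alpha\rangle$ solves $i\partial_tz=|\nabla|(z+\lambda|u|^2)$, so $(u,n)$ solves (1.1).

We call a solution *regular on $[0,T]$* if $\|u_t\|=1$, $u\in C([0,T];H^4)$ and $\langle k\rangle^{7/2}\alpha\in C([0,T];L^2)$. Here $\langle k\rangle=(1+k^2)^{1/2}$. All data in this class have a regular local solution [12]. Solutions may blow up in finite time [13]. The normalization of $u$ is no restriction, since $\lambda$ is arbitrary.

Let $\pi_t=|u_t\rangle\langle u_t|$ and $q_t=1-\pi_t$. We measure the distance from the classical state by
$$
\begin{aligned}
\beta_t[\Psi]&=\langle\Psi,\min\{\mathcal Q_t,1\}\Psi\rangle,\\
\mathcal Q_t&=\frac1N\sum_{j=1}^N(q_t)_j+\frac1N\,W(\sqrt N\alpha_t)\,d\Gamma(\omega)\,W(\sqrt N\alpha_t)^* .
\end{aligned}
$$
Thus $\beta_t\to0$ means that the fraction of excited particles and the energy of the field fluctuations per particle both tend to zero in probability. For the initial state we use the stronger functional
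$$
\gamma[\Psi]=\|\langle p_1\rangle(q_0)_1\Psi\|^2+N^{-1}\|d\Gamma(\omega)^{1/2}W(\sqrt N\alpha_0)^*\Psi\|^2 .
$$
It is evaluated after a Gross transformation [22] of the modes above a scale $K\in[2,\Lambda]$,
$$
U=\prod_{j=1}^NW(gB_{x_j}),\qquad B=\frac{v^{(K,\Lambda]}}{k^2+\omega}. \tag{1.4}
$$
Note that $U=1$ if $K=\Lambda$. Finally, let
$$
\delta=K^{-1/8}+\frac K{\sqrt N}+\sqrt\theta,\qquad 
\theta=\begin{cases}0,&d=1,\\ N^{-1}\log\Lambda,&d=2,\\ N^{-1}\Lambda,&d=3.\end{cases} \tag{1.5}
$$

**Theorem 1.1.** *Let $(u,\alpha)$ be a regular solution of (1.3) on $[0,T]$. There is a constant $C$ such that for all $N$, all $2\le K\le\Lambda$ and all normalized $\Psi\in\mathcal H_N$,*
$$
\sup_{0\le t\le T}\beta_t\big[e^{-itH_N^\Lambda}\Psi\big]\le C\big(\gamma[U\Psi]+\delta\big).
$$
*For $d=1$ the value $\Lambda=\infty$ is allowed.*

The proof is completed in Section 3.5, and in Section 4 for large cutoffs in one dimension. The next statement, proved in Appendix A, gives concrete initial states.

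**Corollary 1.2.** *Let $(u,\alpha)$ be as above, let $\Lambda_N\to\infty$ with $\theta\to0$, and put $\Psi_N^0=u_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega$. Then*
$$
\lim_{N\to\infty}\ \sup_{0\le t\le T}\beta_t\big[e^{-itH_N^{\Lambda_N}}\Psi_N\big]=0
$$
*in each of the following cases.*

1. *$\Psi_N=U^*\Psi_N^0$, where $K_N\to\infty$, $K_N\le\Lambda_N$ and $K_N=o(\sqrt N)$.*
2. *$\Psi_N=\Psi^0_N$ and $d\le2$.*
3. *$\Psi_N=\Psi_N^0$, $d=3$ and $\Lambda_N=o(\sqrt N)$.*

**Remark 1.1** (Reduced densities and the field). Since $N^{-1}\sum_j(q_t)_j\le\min\{\mathcal Q_t,1\}$, the normalized one-particle density matrix is within $\sqrt{8\beta_t}$ of $\pi_t$ in trace norm [14]. If $f,\omega^{-1/2}f\in L^2$, then
$$
\big\|\big(g\Phi(f)-2\operatorname{Re}\langle f,\alpha_t\rangle\big)\xi\big\|\le2\|\omega^{-1/2}f\|\,\|\mathcal Q_t^{1/2}\xi\|+g\|f\|\,\|\xi\|.
$$
Hence $\beta_t\to0$ also implies that the smeared fields converge in probability to their classical values.

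**Remark 1.2** (The cutoff). For $d=3$, one particle localized on the scale $\Lambda^{-1}$ has kinetic energy of order $\Lambda^2$. It gains an energy of order $\Lambda^3/N$ by deforming the medium. The condition $\Lambda=o(N)$ therefore says that the coupling is below the self-trapping regime of Toyozawa [27]. We do not claim that our conditions on $\Lambda$, or the rate $\delta$, are optimal.

### 1.3. Comparison with the literature

Mean-field limits for particle–field models with a fixed cutoff were proved, among others, in [9, 18]. Without cutoff, Leopold, Mitrouskas and Seiringer [17] derived the Landau–Pekar equations from the Fröhlich model; see also [16]. Ammari and Falconi [1] derived the Schrödinger–Klein–Gordon equations from the renormalized Nelson model. Falconi, Lampart, Leopold and Mitrouskas [10] obtained a rate and a norm approximation for that model.

These are the closest results to ours. From [10] we use the technique of propagating the energy and the number of excitations in the dressed picture, and then showing that the dressing preserves the mean-field structure. Related Grönwall functionals appear in [5, 16].

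In the Fröhlich and Nelson models the dressed interaction is a form perturbation of $H_0$, uniformly in the cutoff. This fails for (1.2) when $d\ge2$. In the power counting of Lampart [15], the case $d=2$ needs two renormalization steps, and $d=3$ is critical. The construction in [15] concerns a single particle and assumes that $\omega$ grows like the kinetic energy, so it does not cover (1.2).

Truncating the number of excitations is an established tool for focusing pair interactions [4, 19, 21, 23]. Here the cost of a truncation is a power of $\Lambda$, which may be exponentially large in $N$. We control it with a Combes–Thomas argument [7], in the spirit of maximal velocity bounds [2, 25]. Our Fock space estimates build on the commutator method of Lieb and Yamazaki [20] and on an inequality of Frank and Schlein [11].

### 1.4. Outline of the proofs

**Local stability.** On states with at most $\varepsilon N$ excitations, the dressed Hamiltonian is a small form perturbation of a free one, up to lower-order terms and errors $O(\delta N)$. Since $d=3$ is critical, this requires estimates without logarithmic loss. They are proved in Section 5 and lead to a coercive modulated energy.

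**Confinement.** We freeze the classical solution at a time $s$ and compress the Hamiltonian to states with at most $\varepsilon N$ excitations. The compression is stable and autonomous. Start with at most $\varepsilon N/2$ excitations and apply an entire function of the compressed Hamiltonian that cuts off large energies. The resulting state reaches the boundary of the truncated space only with amplitude $e^{-cN}$, during a time $\tau$ independent of $N$ and $\Lambda$. It therefore solves the true equation up to a negligible error.

**Iteration.** After time $\tau$, Grönwall's inequality shows that there are again few excitations, now relative to the evolved classical state. We discard the part with too many excitations and repeat. The discarded part may collapse, but its norm remains small by unitarity.

## 2. Preliminaries

### 2.1. Notation

A subscript $j$ indicates that an operator acts on the $j$-th particle. Products of vector-valued quantities are scalar products. We often suppress the time argument. We write $\lesssim$ for inequalities up to a constant that depends only on $d,\lambda,T$ and the norms of the fixed regular solution. We use without comment that
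$$
\begin{gathered}
\|a^*(f)\xi\|^2=\|f\|^2\|\xi\|^2+\|a(f)\xi\|^2,\qquad [p,a(f_x)]=a(kf_x),\\
\|a(f)\xi\|\le\|\omega^{-1/2}f\|\,\|d\Gamma(\omega)^{1/2}\xi\|.
\end{gathered}
$$

Since $\beta_t\le1$, we may assume that $\delta\le\delta_0$ for a small constant $\delta_0$, which is chosen last. In particular $K$ and $N$ are large and $K\le\sqrt N$. Except in Section 4 and Appendix A we assume that $\Lambda<\infty$, and that $\Lambda\le N^{12}$ if $d=1$. Then
$$
1+\log\Lambda\lesssim\delta^2N,\qquad K\|B\|^2\le\|\omega^{1/2}B\|^2\lesssim\delta^2N,\qquad\|\omega^{-1/2}B\|^2\lesssim K^{-1}. \tag{2.1}
$$

### 2.2. The dressed Hamiltonian

Let $h=kB$, so that $|h|^2\lesssim|k|^{-1}\mathbf 1(K<|k|\le\Lambda)$.

**Lemma 2.1.** *The operator $H^{\rm D}=UH_N^\Lambda U^*+\langle v,B\rangle$ is self-adjoint on $D(H_0)$, and*
$$
H^{\rm D}=H_0+g\sum_j\Phi(v^{\le K}_{x_j})+\sum_jR_j+\frac1N\sum_{i<j}V(x_i-x_j), \tag{2.2}
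$$
*where*
$$
\begin{aligned}
R&=2g\big(p\cdot a(h_x)+a^*(h_x)\cdot p\big)+g^2\big(a(h_x)^2+a^*(h_x)^2+2a^*(h_x)\cdot a(h_x)\big),\\
V(x)&=2\int(\omega B^2-2vB)\,e^{ikx}\,dk .
\end{aligned}
$$

*Proof.* This is Nelson's computation [22]. The factors of $U$ commute because $B$ is real and even. Since $kB^2$ is odd,
$$
Ua_kU^*=a_k-g\sum_jB_{x_j}(k),\qquad Up_jU^*=p_j+g\Phi(h_{x_j}). \tag{2.3}
$$
As $B$ is bounded with compact support away from the origin, $U$ and $U^*$ preserve $D(H_0)$. Normal ordering $(p+g\Phi(h_x))^2$ gives $p^2+R-g\Phi(k^2B_x)+g^2\|h\|^2$. The identity $(k^2+\omega)B=v^{(K,\Lambda]}$ cancels the linear terms with $|k|>K$. The remaining terms give $V$ and the constant $-\langle v,B\rangle$. ∎

### 2.3. Fluctuations around the Zakharov solution

Let $\mathfrak h_t=p^2+n_t$, $\alpha^K=\alpha^{\le K}$ and $n^K=2\operatorname{Re}\langle v_x,\alpha^K\rangle$. By (1.3), the functions $\dot u$ and $\dot n$ are continuous in time with values in $H^2$, and $\langle k\rangle^{5/2}\dot\alpha$ is continuous with values in $L^2$. The Cauchy–Schwarz inequality gives
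$$
\|n-n^K\|_\infty+\|\dot n-\dot n^K\|_\infty+\|\omega^{1/2}(\alpha-\alpha^K)\|\lesssim K^{-1/2}\le\delta. \tag{2.4}
$$

We introduce the shifted operators $c_t(k)=a_k-\sqrt N\alpha_t^K(k)$ and
$$
\Phi_t(x)=g\Phi(v_x^{\le K})-n_t^K(x)=g\big(c_t(v_x^{\le K})+c_t^*(v_x^{\le K})\big).
$$
The excitations are measured by
$$
\begin{aligned}
\mathcal N_t&=\sum_j(q_t)_j, & \mathcal K_t&=\int\omega\,c_t^*c_t\,dk, & M_t&=\int_{|k|>1}c_t^*c_t\,dk,\\
A_t&=\mathcal N_t+M_t, & \mathcal E_t&=\sum_j\big(q_t\langle p\rangle^2q_t\big)_j+\mathcal K_t, & P_t&=\mathbf 1(A_t\le\varepsilon N).
\end{aligned}
$$
The number $\varepsilon\in(0,1)$ is fixed in Lemma 3.1. The operator $A_t$ has integer spectrum, commutes with $\mathcal E_t$, and satisfies $A_t\le\mathcal E_t$. Moreover $D(\mathcal E_t)=D(H_0)$, and the forms $\mathcal E_t+N$ and $H_0+N$ are comparable, uniformly in all parameters.

The linearization of the energy at the classical solution is
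$$
L_t=\sum_j(\ell_t)_j+F_t,\qquad \ell=\mathfrak h-q\mathfrak hq=\pi\mathfrak h+\mathfrak h\pi-\pi\mathfrak h\pi,
$$
where, by (1.3),
$$
F=d\Gamma(\omega)+N\langle u,\Phi_tu\rangle-\mathcal K=\sqrt N\big(c(i\dot\alpha^K)+c^*(i\dot\alpha^K)\big)+N\langle\alpha^K,\omega\alpha^K\rangle .
$$
The operator $\ell_t$ is bounded from $L^2$ to $H^2$, and it is continuously differentiable in $t$ as an operator on $L^2$. With $Y=\Phi_t(x)-\langle u,\Phi_tu\rangle$, formula (2.2) becomes
$$
\begin{gathered}
H^{\rm D}=G_t+I_t,\qquad G=\sum_j\mathfrak h_j+\mathcal K+F,\\
I=\sum_j(Y+n^K-n+R)_j+\frac1N\sum_{i<j}V(x_i-x_j).
\end{gathered} \tag{2.5}
$$

**Lemma 2.2.** *Let $\bar L_t=\langle u,\mathfrak hu\rangle+\langle\alpha^K,\omega\alpha^K\rangle$. For $\xi\in\mathcal H_N$,*
$$
\|(L_t-N\bar L_t)\xi\|^2\lesssim N\langle\xi,(\mathcal E_t+1)\xi\rangle .
$$

*Proof.* The field part has this bound because $\|\dot\alpha^K\|+\|\omega^{-1/2}\dot\alpha^K\|\lesssim1$. For the particles, $\ell'=\ell-\langle u,\mathfrak hu\rangle$ satisfies $\ell'=\ell'q+q\ell\pi$. By symmetry, $\|\sum_j(\ell'q)_j\xi\|\lesssim N\|q_1\xi\|$. Operators on different particles commute, so expanding the square gives $\|\sum_j(q\ell\pi)_j\xi\|^2\lesssim N\|\xi\|^2+N^2\|q_1\xi\|^2$. Finally, $N\|q_1\xi\|^2\le\langle\xi,\mathcal E_t\xi\rangle$. ∎

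## 3. The mean-field approximation

### 3.1. Approximation of the dressed dynamics

The main result of this section is the following.

**Theorem 3.0.** *Let $\sigma\ge\delta$, and let $\varphi\in\mathcal H_N$ satisfy $\|\varphi\|\le1$ and $\langle\varphi,\mathcal E_0\varphi\rangle\le\sigma N$. For every $t\in[0,T]$ there is $\psi_t\in\mathcal H_N$ with $\|\psi_t\|\le1$ and*
$$
\|\psi_t-e^{-itH^{\rm D}}\varphi\|^2\lesssim\sigma,\qquad\langle\psi_t,\mathcal E_t\psi_t\rangle\lesssim\sigma N. \tag{3.1}
$$

Its proof uses the following bounds, which we establish in Section 5.3. Commutators are understood as quadratic forms on $D(H_0)$.

**Lemma 3.1.** *There are $\varepsilon>0$ and $C_1>0$ such that, for $\delta$ small, all $s,t\in[0,T]$ and all $\psi\in P_sD(H_0)$,*
$$
|\langle\psi,(H^{\rm D}-L_t-\mathcal E_t)\psi\rangle|\le\langle\psi,(\tfrac12\mathcal E_t+C_1\mathcal N_t+C_1\delta N)\psi\rangle. \tag{3.2}
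$$
*Moreover, for $O_t=L_t$ and for $O_t=\mathcal N_t$,*
$$
|\langle\psi,(\partial_tO_t+i[H^{\rm D},O_t])\psi\rangle|\lesssim\langle\psi,(\mathcal E_t+\delta N)\psi\rangle. \tag{3.3}
$$

### 3.2. Confinement

Fix $s\in[0,T]$ and write $A,P,\mathcal E$ for $A_s,P_s,\mathcal E_s$. All constants are independent of $s$. We first record two properties of (2.2).

First, $H^{\rm D}$ changes $A$ by at most three. Indeed, a one-particle term changes $\mathcal N_s$ by at most one and $M_s$ by at most two, while $V$ changes only $\mathcal N_s$, by at most two.

Second, for $\xi\in PD(H_0)$ we have the crude bound
$$
\|(H^{\rm D}-\mathcal E)\xi\|\lesssim N\Lambda^2\|(\mathcal E+N)^{1/2}\xi\|. \tag{3.4}
$$
To see this, note that $\xi$ contains at most $N$ phonons with $|k|>K$. Hence $\|R_j\xi\|\lesssim\Lambda^2\|\langle p_j\rangle\xi\|$. Moreover, $\|V\|_\infty\lesssim\Lambda^2$, and $p^2-q\langle p\rangle^2q$ is bounded. The remaining terms are constant or linear in the field, and they obey (3.4) by the standard estimates of Section 2.1.

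By (3.4) and the Kato–Rellich theorem, $PH^{\rm D}P$ is self-adjoint on $PD(H_0)$. By (3.2), Lemma 2.2 and $\mathcal N_s\le N$, there is a constant $C_0$ such that the operator $X=N^{-1}PH^{\rm D}P+C_0$ on $\operatorname{Ran}P$ satisfies
$$
\tfrac14N^{-1}\mathcal E+1\le X\lesssim N^{-1}\mathcal E+1. \tag{3.5}
$$
Fix a constant $b$ with $b\ge2+2|C_0+\bar L_s|$ for all $s$ and $K$. Define the entire function
$$
\chi(z)=\sqrt{N/\pi}\int_{-\infty}^be^{-N(z-y)^2}\,dy .
$$
For real $x,y$ it satisfies
$$
\begin{gathered}
0\le\chi(x)\le e^{-N(x-b)_+^2},\qquad|\chi(x+iy)|\le e^{Ny^2}\chi(x),\\
1-\chi(x)\le e^{-N}\quad\text{for }x\le b-1.
\end{gathered} \tag{3.6}
$$

**Lemma 3.2.** *There are constants $\tau,c>0$ with the following property. If $\|\varphi\|\le1$, $\varphi=\mathbf 1(A\le\varepsilon N/2)\varphi$ and $|t|\le\tau$, then*
$$
\big\|(\mathcal E+N)^{1/2}\,\mathbf 1(A>\varepsilon N-3)\,e^{-itNX}\chi(X)\varphi\big\|\lesssim e^{-cN}.
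$$

*Proof.* Write $X=\sum_{|r|\le3}X_r$, where $X_r$ changes $A$ by $r$. The $X_r$ are the Fourier coefficients of $y\mapsto e^{iyA}Xe^{-iyA}$. Since $A$ commutes with $\mathcal E$, (3.5) implies $\|X^{-1/2}X_rX^{-1/2}\|\lesssim1$. The operator $A$ is bounded on $\operatorname{Ran}P$. For $0<\zeta\le1$ we thus have, in the sense of forms,
$$
e^{\zeta A}Xe^{-\zeta A}=\sum_re^{r\zeta}X_r=X^{1/2}(1+Z_\zeta)X^{1/2},\qquad\|Z_\zeta\|\le C_2\zeta .
$$

Take $\zeta$ small, define $\vartheta$ by $\sin\vartheta=2C_2\zeta\le1/5$, and let $\Gamma$ be the boundary of the sector $|\arg z|\le\vartheta$. For $z\in\Gamma$ and $x>0$ we have $|x-z|\ge x\sin\vartheta$. Hence $\|(1-zX^{-1})^{-1}\|\le1/\sin\vartheta$. A Neumann series and $X\ge1$ give
$$
\big\|X^{1/2}e^{\zeta A}(X-z)^{-1}e^{-\zeta A}\big\|=\big\|(1-zX^{-1}+Z_\zeta)^{-1}X^{-1/2}\big\|\le\frac2{\sin\vartheta}. \tag{3.7}
$$

Put $\tau=\tan\vartheta\le1/4$ and $f(z)=e^{-itNz}\chi(z)$. For $|t|\le\tau$ and $z=x\pm i\tau x\in\Gamma$, (3.6) yields
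$$
|f(z)|\le\exp\big(N[\tau^2(x+x^2)-(x-b)_+^2]\big)\le
\begin{cases}e^{6b^2\tau^2N},&x\le2b,\\ e^{-Nx^2/8},&x\ge2b.\end{cases}
$$
We represent $f(X)$ as a Cauchy integral over $\Gamma$. Then (3.7) gives
$$
\|X^{1/2}e^{\zeta A}f(X)e^{-\zeta A}\|\le C\zeta^{-1}e^{C_3\zeta^2N},
$$
with $C_3$ independent of $\zeta$. Fix $\zeta$ with $C_3\zeta\le\varepsilon/4$. Since $\|e^{\zeta A}\varphi\|\le e^{\zeta\varepsilon N/2}$, (3.5) implies
$$
\|(\mathcal E+N)^{1/2}e^{\zeta A}f(X)\varphi\|\lesssim\sqrt N\,e^{3\zeta\varepsilon N/4}.
$$
The claim follows with $c=\zeta\varepsilon/8$, because $A$ and $\mathcal E$ commute. ∎

### 3.3. Proof of Theorem 3.0

Suppose that $\|\varphi\|\le1$ and $\langle\varphi,\mathcal E_s\varphi\rangle\le\sigma N$, with $\sigma\ge\delta$. For $s\le t\le\min\{s+\tau,T\}$ we construct $\psi_t$ that satisfies (3.1), with $e^{-i(t-s)H^{\rm D}}$ in place of $e^{-itH^{\rm D}}$. The theorem then follows by unitarity after $\lceil T/\tau\rceil$ repetitions, each of which multiplies $\sigma$ by a constant.

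*Step 1: Localization in the number of excitations.* Let $\varphi'=\mathbf 1(A\le\varepsilon N/2)\varphi$. Since $A\le\mathcal E$ and these operators commute,
$$
\|\varphi-\varphi'\|^2\le2\sigma/\varepsilon,\qquad\langle\varphi',\mathcal E\varphi'\rangle\le\sigma N.
$$

*Step 2: Localization in energy.* Put $b_0=C_0+\bar L_s$ and write
$$
N(X-b_0)=P(H^{\rm D}-L_s)P+P(L_s-N\bar L_s)P.
$$
By (3.2), the first term is bounded as a form by a multiple of $\mathcal E+\delta N$. To the second we apply Lemma 2.2. Together with (3.5), this gives
$$
|\langle\xi,(X-b_0)\varphi'\rangle|\lesssim\sqrt\sigma\,\|X^{1/2}\xi\|
$$
for all $\xi$ in the form domain of $X$.

Choose $\xi=\mathbf 1(X>b-1)\varphi'$. On this spectral subspace $X-b_0\ge X/2$, so $\|X^{1/2}\xi\|^2\lesssim\sigma$. By (3.6), the vector $\psi_s=\chi(X)\varphi'$ therefore satisfies $\|X^{1/2}(\psi_s-\varphi')\|^2\lesssim\sigma$. In particular,
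$$
\|\psi_s-\varphi\|^2\lesssim\sigma,\qquad\langle\psi_s,\mathcal E_s\psi_s\rangle\lesssim\sigma N. \tag{3.8}
$$

*Step 3: Comparison with the full dynamics.* Define $\psi_t=e^{-i(t-s)PH^{\rm D}P}\psi_s\in PD(H_0)$. Then $i\partial_t\psi_t=H^{\rm D}\psi_t-r_t$, where
$$
r_t=(1-P)H^{\rm D}\psi_t=(1-P)(H^{\rm D}-\mathcal E)\,\mathbf 1(A>\varepsilon N-3)\psi_t .
$$
By (3.4), Lemma 3.2 and (2.1),
$$
\|r_t\|\lesssim N\Lambda^2e^{-cN}\lesssim e^{-cN/2}\lesssim\delta,
$$
provided $\delta_0$ is small. Duhamel's formula and (3.8) give the first bound in (3.1).

*Step 4: The modulated energy.* Let
$$
m(t)=\langle\psi_t,(H^{\rm D}-L_t+C_1\mathcal N_t)\psi_t\rangle+2C_1\delta N.
$$
By (3.2) and (3.8), we have $m(t)\ge\frac12\langle\psi_t,\mathcal E_t\psi_t\rangle+C_1\delta N$ and $m(s)\lesssim\sigma N$.

The expectation of $H^{\rm D}$ in $\psi_t$ is constant. Since $\langle\psi_t,X\psi_t\rangle\le\sup_{x\ge1}x\chi(x)^2\lesssim1$, Lemma 2.2 gives $\|(L_t-C_1\mathcal N_t)\psi_t\|\lesssim N$. Thus (3.3) implies
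$$
|\dot m(t)|\lesssim\langle\psi_t,\mathcal E_t\psi_t\rangle+\delta N+N\|r_t\|\lesssim m(t).
$$
Grönwall's inequality gives the second bound in (3.1). ∎

### 3.4. Approximation of the dressing transformation

**Lemma 3.3.** *If $\psi\in\mathcal H_N$ and $\|\psi\|\le1$, then*
$$
\|\mathcal Q_t^{1/2}U^*\psi\|^2\lesssim N^{-1}\langle\psi,\mathcal E_t\psi\rangle+\delta .
$$

*Proof.* All factors of $U^*$ except the first commute with $q_1$. Using $\|(e^S-1)\psi\|\le\|S\psi\|$ for skew-adjoint $S$, we find
$$
\|q_1U^*\psi\|\le\|q_1\psi\|+g\|B\|+2g\|\omega^{-1/2}B\|\,\|d\Gamma(\omega)^{1/2}\psi\|.
$$
For the field, (2.3) gives
$$
\|\mathcal K_t^{1/2}U^*\psi\|^2\le2\|\mathcal K_t^{1/2}\psi\|^2+\frac2N\sum_{i,j}\big\langle\psi,\langle B_{x_i},\omega B_{x_j}\rangle\psi\big\rangle .
$$
The diagonal terms contribute at most $2\|\omega^{1/2}B\|^2$. Since $\omega B^2\lesssim K^{-1}\langle k\rangle^{-1}$, the potential bound (5.6) below shows that the other terms contribute at most $CK^{-1}\langle\psi,(H_0+N)\psi\rangle$. The claim follows from (2.1), (2.4) and $H_0\lesssim\mathcal E_t+N$. ∎

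### 3.5. Proof of Theorem 1.1

We work under the assumptions on $\Lambda$ made in Section 2.1. By (2.4), Theorem 3.0 applies to $\varphi=U\Psi$ with $\sigma=C(\gamma[U\Psi]+\delta)$. Up to a phase, $e^{-itH_N^\Lambda}\Psi=U^*e^{-itH^{\rm D}}\varphi$. Therefore
$$
\beta_t\big[e^{-itH_N^\Lambda}\Psi\big]^{1/2}\le\|\mathcal Q_t^{1/2}U^*\psi_t\|+\|\psi_t-e^{-itH^{\rm D}}\varphi\|\lesssim\sqrt\sigma,
$$
by Lemma 3.3 and (3.1). ∎

## 4. Renormalization in one dimension

Let $d=1$, and write $H^{\rm D}_\Lambda$ for the form (2.2), with $K$ fixed. In this dimension Nelson's estimates [22] apply without any truncation. We include them because we need their dependence on $N$.

**Lemma 4.1.** *For $K\le\Lambda'\le\Lambda\le\infty$,*
$$
|\langle\varphi,(H_\Lambda^{\rm D}-H_{\Lambda'}^{\rm D})\psi\rangle|\lesssim(\Lambda')^{-1/4}\|(H_0+N)^{1/2}\varphi\|\,\|(H_0+N)^{1/2}\psi\|.
$$

*Proof.* Let $M=d\Gamma(\mathbf 1_{|k|>1})\le d\Gamma(\omega)$. For $f,f'$ supported in $|k|>1$, the Cauchy–Schwarz inequality gives
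$$
\begin{aligned}
\|a(f)\psi\|&\le\|\omega^{-1/4}f\|\,\|d\Gamma(\omega)^{1/2}\psi\|,\\
|\langle\varphi,a(f')a(f)\psi\rangle|&\le\|\omega^{-1/4}f'\|\,\|\omega^{-1/4}f\|\,\|(M+2)^{1/2}\varphi\|\,\|d\Gamma(\omega)^{1/2}\psi\|.
\end{aligned}
$$
The second line uses $d\Gamma(\omega^{1/2}\mathbf 1_{|k|>1})^2\le M\,d\Gamma(\omega)$.

Each term in the difference of the operators $R_j$ contains $h^{(\Lambda',\Lambda]}$. We have $\|\omega^{-1/4}h^{(\Lambda',\Lambda]}\|\lesssim(\Lambda')^{-1/4}$ and $\|\omega^{-1/4}h\|\lesssim1$. Summing over $j$ gives the claim for these terms. The difference of the pair potentials has $L^2$-norm $O((\Lambda')^{-1/2})$, and is bounded using $H^1(\mathbb R)\subset L^\infty(\mathbb R)$. ∎

We also have $\pm(H_K^{\rm D}-H_0)\le\frac12H_0+CKN$. Taking $\Lambda'=K$ in the lemma shows that, for large $K$, the form $H_\Lambda^{\rm D}+C'KN$ is comparable to $H_0+KN$, uniformly in $\Lambda\le\infty$. It thus defines a self-adjoint operator. Duhamel's formula for forms and conservation of energy yield
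$$
\big\|(e^{-itH_\Lambda^{\rm D}}-e^{-itH^{\rm D}_{\Lambda'}})\varphi\big\|^2\lesssim|t|\,(\Lambda')^{-1/4}\langle\varphi,(H_0+KN)\varphi\rangle. \tag{4.1}
$$

The operators $U$ converge strongly as $\Lambda\to\infty$. Hence $H_N^\Lambda+\langle v,B\rangle$ converges in the strong resolvent sense to $H_N^\infty:=U^*H_\infty^{\rm D}U$. Changing $K$ changes this limit only by a constant.

*Completion of the proof of Theorem 1.1.* Let $N^{12}<\Lambda\le\infty$. We apply Theorem 3.0 with the cutoff $\Lambda'=N^{12}$. The right side of (4.1) is then $O(N^{-2}(\sigma+K))=O(\sigma)$, so (3.1) also holds for $H_\Lambda^{\rm D}$.

Lemma 3.3 uses from (2.1) only the bounds on $B$. For $d=1$ these hold for every $\Lambda\le\infty$. The argument of Section 3.5 therefore applies unchanged. ∎

## 5. Estimates for the generator

In Sections 5.1 and 5.2 the constants depend only on $d$ and $\lambda$. Vectors need not be symmetric, and $x=x_1$, $p=p_1$. Let $\mathcal H_\varepsilon$ be the subspace on which $d\Gamma(\mathbf 1_{|k|>1})\le\varepsilon N$. We assume that $\delta$ is small in terms of $\varepsilon$, and set
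$$
\Pi=\mathbf 1(|p|>K^{1/8}),\qquad\|\varphi\|_+^2=\|\langle p\rangle\varphi\|^2+g^2\|d\Gamma(\omega)^{1/2}\varphi\|^2 .
$$

### 5.1. Fock space operator bounds

We start from a weighted form of an inequality of Frank and Schlein [11]. Let $w>0$, and let $\varsigma\ge0$ be positive where $f\ne0$. Then
$$
\|a(f_x)\psi\|^2\le\Big(\sup_{y}\int\frac{|f(k)|^2\,dk}{\varsigma(k)\,w(y-k)}\Big)\big\|w(p)^{1/2}d\Gamma(\varsigma)^{1/2}\psi\big\|^2. \tag{5.1}
$$
Indeed, at particle momentum $y$ the vector $a(f_x)\psi$ equals $\int\overline{f(k)}\,a_k\hat\psi(y-k)\,dk$. One applies the Cauchy–Schwarz inequality in $k$ and integrates over $y$.

To avoid a logarithmic loss, we apply (5.1) shell by shell. For $0\le\nu<\nu_*:=\lceil\log_2\Lambda\rceil$ let
$$
\begin{gathered}
\kappa_\nu=2^\nu,\qquad S_\nu=\{\kappa_\nu<|k|\le2\kappa_\nu\},\qquad m_\nu=d\Gamma(\mathbf 1_{S_\nu}),\\
\mu_\nu(p)=\kappa_\nu^{-1/2}\min\{\langle p\rangle,\kappa_\nu\}^{5/2}.
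\end{gathered}
$$
Summing geometric series gives $\sum_\nu\mu_\nu\lesssim\langle p\rangle^2$. By (2.1), we have $\sum_\nu(m_\nu+1)\le2\varepsilon N$ on $\mathcal H_\varepsilon$.

**Lemma 5.1.** *Let $|f|^2\lesssim|k|^{-1}\mathbf 1(1<|k|\le\Lambda)$. Put $f_\nu=\mathbf 1_{S_\nu}f$, $\tilde a_\nu=(m_\nu+1)^{-1/2}a(f_{\nu,x})$ and $\mu_f=\sum_{\nu:f_\nu\neq0}\mu_\nu$. Then*
$$
\sum_\nu\|\tilde a_\nu\psi\|^2\lesssim\|\mu_f^{1/2}\psi\|^2,\qquad 
g\|a(f_x)\psi\|\lesssim\sqrt\varepsilon\,\|\mu_f^{1/2}\psi\|, \tag{5.2}
$$
*where the second bound is for $\psi\in\mathcal H_\varepsilon$. If $d\le2$, then also*
$$
\|\tilde a_\nu\psi\|^2\lesssim(\nu+1)\kappa_\nu^{-1}\|\langle p\rangle\mathbf 1(m_\nu\ge1)\psi\|^2. \tag{5.3}
$$

*Proof.* We have $\tilde a_\nu=a(f_{\nu,x})\,m_\nu^{-1/2}\mathbf 1(m_\nu\ge1)$. Apply (5.1) with $\varsigma=\mathbf 1_{S_\nu}$ and $w=\min\{\langle\cdot\rangle,\kappa_\nu\}^{5/2}$. The supremum is at most a constant times
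$$
\kappa_\nu^{-1}\Big(\int_{|y|\le\kappa_\nu}\langle y\rangle^{-5/2}dy+\kappa_\nu^{d-5/2}\Big)\lesssim\kappa_\nu^{-1/2}.
$$
Hence $\|\tilde a_\nu\psi\|\lesssim\|\mu_\nu^{1/2}\psi\|$, which gives the first bound. The choice $w=\langle\cdot\rangle^2$ gives (5.3).

For $\psi\in\mathcal H_\varepsilon$, the vector $\xi=a(f_x)\psi$ also lies in $\mathcal H_\varepsilon$. Therefore
$$
\|\xi\|^2\le\sum_\nu\|(m_\nu+1)^{1/2}\xi\|\,\|\tilde a_\nu\psi\|\lesssim\sqrt{\varepsilon N}\,\|\xi\|\,\|\mu_f^{1/2}\psi\|. \qquad ∎
$$

### 5.2. Estimates for the interaction terms

**Lemma 5.2.** *For $\varphi,\psi\in\mathcal H_\varepsilon$,*
$$
|\langle\varphi,R\psi\rangle|\lesssim\sqrt\varepsilon\,\|p\Pi\varphi\|\,\|p\Pi\psi\|+\delta\|\varphi\|_+\|\psi\|_+ .
$$

*Proof.* Only shells with $\kappa_\nu>K/2$ contribute to $\mu_h$. Hence
$$
\mu_h\lesssim\min\{\langle p\rangle^2,K^{-1/2}\langle p\rangle^{5/2}\}\lesssim p^2\Pi+\delta^2\langle p\rangle^2. \tag{5.4}
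$$
By (5.2) and (5.4), the terms $g^2\langle a(h_x)\varphi,a(h_x)\psi\rangle$ and $g\langle p\Pi\varphi,a(h_x)\psi\rangle$ satisfy the claimed bound. Up to adjoints, two terms remain.

*The linear term at low momenta.* Let $\varphi'=(1-\Pi)\varphi$. Since $a(h_x)=[p,a(B_x)]$,
$$
\begin{aligned}
g|\langle p\varphi',a(h_x)\psi\rangle|&\le g\|p^2\varphi'\|\,\|a(B_x)\psi\|+g\|a^*(B_x)p\varphi'\|\,\|p\psi\|\\
&\lesssim K^{1/4}\big(\|\omega^{-1/2}B\|+g\|B\|\big)\|\varphi\|_+\|\psi\|_+ .
\end{aligned}
$$
By (2.1), the prefactor is $O(\delta)$.

*The term with two annihilation operators.* Write
$$
a(h_x)^2=\sum_\nu a(\tilde h_{\nu,x})\cdot a(h_{\nu,x}),\qquad\tilde h_\nu=h_\nu+2\sum_{\nu'<\nu}h_{\nu'} .
$$
Let $\tilde a_\nu$ be defined with $f=h$. The $\nu$-th term of $\langle\varphi,a(h_x)^2\psi\rangle$ equals $\langle(m_\nu+1)^{1/2}a^*(\tilde h_{\nu,x})\varphi,\tilde a_\nu\psi\rangle$. Moving $m_\nu$ through a creation operator shifts it by at most one. Thus (5.2) gives
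$$
\|(m_\nu+1)^{1/2}a^*(\tilde h_{\nu,x})\varphi\|\lesssim\|\tilde h_\nu\|\,\|(m_\nu+1)^{1/2}\varphi\|+\sqrt{\varepsilon N}\,\|\mu_h^{1/2}(m_\nu+1)^{1/2}\varphi\|. \tag{5.5}
$$
Multiply by $g^2\|\tilde a_\nu\psi\|$ and sum over $\nu$. By the Cauchy–Schwarz inequality and (5.2), the second term of (5.5) contributes at most $C\varepsilon\|\mu_h^{1/2}\varphi\|\,\|\mu_h^{1/2}\psi\|$. This is admissible by (5.4).

For $d=3$ we have $\|\tilde h_\nu\|\lesssim\kappa_\nu$ and $\sum_\nu\kappa_\nu^2(m_\nu+1)\lesssim\Lambda\,d\Gamma(\omega)+\Lambda^2$. The first term of (5.5) therefore contributes at most a constant times
$$
\big(\Lambda/N+\Lambda^2/N^2\big)^{1/2}\|\varphi\|_+\|\langle p\rangle\psi\|\lesssim\delta\|\varphi\|_+\|\psi\|_+ .
$$

For $d\le2$ we have $\|\tilde h_\nu\|^2\lesssim\kappa_\nu$. Let $E_\nu$ project onto the states with $m_{\nu'}=0$ for all $\nu'>\nu$. It commutes with all operators in the $\nu$-th term. We split that term by $1=E_\nu+(1-E_\nu)$ before using (5.5). This at most doubles the contribution of the second term of (5.5). For the first term, note that
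$$
(m_\nu+1)(1-E_\nu)\le\kappa_\nu^{-1}d\Gamma(\omega),\qquad(m_\nu+1)E_\nu\le1+\kappa_\nu^{-1}d\Gamma(\omega).
$$
By (5.3), its contribution is at most a constant times
$$
g^2\sum_\nu(\nu+1)^{1/2}\Big(\kappa_\nu^{-1/2}\|d\Gamma(\omega)^{1/2}\varphi\|\,\|\langle p\rangle\psi\|+\|\varphi\|\,\|\langle p\rangle\mathbf 1(m_\nu\ge1)E_\nu\psi\|\Big).
$$
The projections $\mathbf 1(m_\nu\ge1)E_\nu$ are mutually orthogonal. Hence this sum is at most $C(g+\nu_*/N)\|\varphi\|_+\|\psi\|_+\lesssim\delta\|\varphi\|_+\|\psi\|_+$. ∎

**Lemma 5.3.** *If $|\tilde w(k)|\le\langle k\rangle^{-1}$ and $w(x)=\int\tilde w(k)e^{ikx}dk$, then*
$$
\|\langle p\rangle^{-1}w\langle p\rangle^{-1}\|\lesssim1. \tag{5.6}
$$
*Moreover, with $V_{12}=V(x_1-x_2)$ and $D=\langle p_1\rangle+\langle p_2\rangle$,*
$$
|\langle\varphi,V_{12}\psi\rangle|\lesssim\|p_1\Pi_1\Pi_2\varphi\|\,\|p_1\Pi_1\Pi_2\psi\|+\delta\|D\varphi\|\,\|D\psi\|. \tag{5.7}
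$$

*Proof.* For $d\le3$ we have $\int\langle y-y'\rangle^{-1}\langle y'\rangle^{-5/2}dy'\lesssim\langle y\rangle^{-1/2}$. The Schur test with the function $\langle y\rangle^{-3/2}$ thus gives (5.6).

The Fourier transform of $V$ is bounded by $C|k|^{-1}\mathbf 1(|k|>K)$. So (5.6) bounds $\Pi_1\Pi_2V_{12}\Pi_1\Pi_2$ by the first term in (5.7). For fixed $x_2$, the squared Hilbert–Schmidt norm of $\langle p_1\rangle^{-1}V_{12}(1-\Pi_1)$ is at most
$$
CK^{d/8}\int_{|k|>K}|k|^{-4}dk\lesssim K^{-5/8}\le\delta^2 .
$$
The same holds with the particles exchanged. Writing $1-\Pi_1\Pi_2=(1-\Pi_1)+(1-\Pi_2)\Pi_1$ gives (5.7). ∎

**Lemma 5.4.** *For $\varphi\in\mathcal H_\varepsilon$,*
$$
g|\langle\varphi,\Phi(v_x^{(1,K]})\varphi\rangle|\lesssim(\sqrt\varepsilon+\delta)\|\langle p\rangle\varphi\|^2. \tag{5.8}
$$
*For every $\eta>0$ there is $C_\eta$ such that for all $\varphi$ and $\xi$,*
$$
\begin{aligned}
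g|\langle\varphi,\Phi(v_x^{\le K})\xi\rangle|\le{}&\big(\eta\|\langle p\rangle\varphi\|+C_\eta\|\varphi\|\big)\,g\|\langle p\rangle^2d\Gamma(\omega)^{1/2}\xi\|\\
&+C_\eta\delta\|\langle p\rangle\varphi\|\,\|\langle p\rangle\xi\|.
\end{aligned} \tag{5.9}
$$

*Proof.* For $J\ge1$ let $f=k|k|^{-2}v^{(J,K]}$, with $f=0$ if $J\ge K$. Then $|f|^2\lesssim|k|^{-1}$ and $g\|f\|\lesssim gK\le\delta$. As in [20], we use
$$
a(v_x^{(J,K]})=p\cdot a(f_x)-a(f_x)\cdot p. \tag{5.10}
$$
For $J=1$ this gives $|\langle\varphi,a(v_x^{(1,K]})\varphi\rangle|\lesssim\|p\varphi\|(\|a(f_x)\varphi\|+\|f\|\,\|\varphi\|)$. Now (5.8) follows from (5.2).

For (5.9), apply (5.1) with $\varsigma=\omega$ and $w=\langle\cdot\rangle^4$. This gives, for every $J'$,
$$
\|a(v_x^{\le J'})\xi\|\lesssim\|\langle p\rangle^2d\Gamma(\omega)^{1/2}\xi\|.
$$
That controls the annihilation part. It also controls the creation part on $|k|\le\min\{J,K\}$, up to an additional term $C_Jg\|\varphi\|\,\|\xi\|$.

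For the rest of the creation part we use the adjoint of (5.10). By the Cauchy–Schwarz inequality, $\sup_y\int_{|k|>J}|k|^{-2}\langle y-k\rangle^{-2}dk\lesssim J^{-1/2}$. Hence (5.1) gives
$$
g\|a^*(f_x)\xi'\|\lesssim\delta\|\xi'\|+J^{-1/4}g\|\langle p\rangle d\Gamma(\omega)^{1/2}\xi'\|.
$$
We use this with $\xi'=\xi$, paired with $p\varphi$, and with $\xi'=p\xi$, paired with $\varphi$. Choosing $J$ large proves (5.9). ∎

### 5.3. Proof of Lemma 3.1

Let $\psi\in P_sD(H_0)$ be normalized. Objects without a time argument refer to time $t$. Set
$$
e_p=\|\langle p_1\rangle q_1\psi\|^2,\qquad e_f=N^{-1}\langle\psi,\mathcal K_t\psi\rangle,\qquad e=e_p+e_f=N^{-1}\langle\psi,\mathcal E_t\psi\rangle .
$$
By symmetry it suffices to estimate the terms acting on the first one or two particles, and to multiply by $N$. We write $C_*$ for constants that depend only on $d$ and $\lambda$.

The bounds of Section 5.2 can be conjugated with $W(\sqrt N\alpha_r^K)$ for $r\in\{s,t\}$. This replaces $a$ by $c_r$ and $d\Gamma(\omega)$ by $\mathcal K_r$, and it leaves $R$ and $V$ unchanged. For $r=s$, the space $\mathcal H_\varepsilon$ becomes $\{M_s\le\varepsilon N\}$. This space contains $\psi$ and is invariant under operators acting only on the particles. For both values of $r$,
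$$
\|\psi\|_+^2\lesssim1+e,\qquad\|p\Pi\psi\|^2\le2e_p+C\delta^2 .
$$
For $O\in\{\pi,\ell\}$ we also have $\|\langle p\rangle^2O\|\lesssim1$, and hence $\|p\Pi O\|\lesssim\delta$.

*High-frequency terms.* We have $\Pi\le2q_s+C\delta^2$. The vector $p_1\Pi_1\psi$ lies in the subspace where $\sum_{j\ge2}(q_s)_j\le\varepsilon N$. By symmetry,
$$
\|p_1\Pi_1\Pi_2\psi\|^2\le(4\varepsilon+C\delta^2)\|p_1\Pi_1\psi\|^2 .
$$
Lemma 5.2, with $r=s$, and (5.7) therefore give, for $O\in\{\pi,\ell\}$,
$$
|\langle\psi,R_1\psi\rangle|+|\langle\psi,V_{12}\psi\rangle|\le C_*\sqrt\varepsilon\,e_p+C\delta(1+e), \tag{5.11}
$$
$$
|\langle O_1\psi,R_1\psi\rangle|+|\langle O_1\psi,V_{12}\psi\rangle|\lesssim\delta(1+e). \tag{5.12}
$$

*Proof of (3.2).* By (2.5),
$$
H^{\rm D}-L_t-\mathcal E_t=\sum_j\big(q(n-1)q\big)_j+I_t .
$$
In view of (2.4) and (5.11), it remains to estimate $Y$. Since $\pi Y\pi=0$,
$$
\langle\psi,Y\psi\rangle=2\operatorname{Re}\langle q\psi,\Phi_t(x)\pi\psi\rangle+\langle q\psi,\Phi_t(x)q\psi\rangle-\big\langle q\psi,\langle u,\Phi_tu\rangle q\psi\big\rangle .
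$$
We treat the three terms in turn.

- By (5.9), with $r=t$ and $\eta$ small, the first term is at most $\frac18e+C(\|q\psi\|^2+\delta)$ in absolute value.
- The third term, and the part $|k|\le1$ of the second, are $O(\|q\psi\|e_f^{1/2})$, because $\|\omega^{-1/2}v\hat\rho\|+\|\omega^{-1/2}v^{\le1}\|\lesssim1$. This is at most $\frac18e+C\|q\psi\|^2$.
- In the part $1<|k|\le K$ of the second term we replace $c_t$ by $c_s$, which changes the operator by a uniformly bounded function of $x$. By (5.8), this part is at most $C_*(\sqrt\varepsilon+\delta)e_p+C\|q\psi\|^2$.

We fix $\varepsilon$ so that the terms $C_*\sqrt\varepsilon\,e_p$ add up to at most $e/8$. For small $\delta$ this proves (3.2).

*Proof of (3.3).* Let $\mathcal D=\partial_t+i[G,\cdot\,]$. Equations (1.3) imply
$$
\mathcal D\pi_j=0,\qquad\mathcal D\mathfrak h_j=\dot n(x_j),\qquad\mathcal Dc(k)=-i\omega c(k),\qquad\mathcal D\mathcal K=0 .
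$$
In particular, $\partial_t\mathcal N+i[H^{\rm D},\mathcal N]=i[I,\mathcal N]$. Its expectation is $O(N(e+\delta))$ by (2.4), (5.12) and the above bound on $\langle q\psi,\Phi_t(x)\pi\psi\rangle$.

We turn to $L$. We have $\mathcal D\ell=\dot n-q\dot nq$. Since $\mathcal K+F=d\Gamma(\omega)+N\int\rho\,\Phi_t\,dx$ is the field part of $G$,
$$
\mathcal DF=\partial_t(\mathcal K+F)=N\int\dot\rho\,\Phi_t\,dx-N\int\rho\,\dot n^K\,dx .
$$
The commutation relations give $i[\Phi_t(x),F]=-\dot n^K(x)$. Moreover, $F$ commutes with $R$, because the two involve disjoint sets of modes. Adding these contributions, we obtain
$$
\begin{aligned}
\partial_tL+i[H^{\rm D},L]={}&\sum_j\big(\dot n-\dot n^K-q\dot nq+Z+i[n^K-n+R,\ell]\big)_j\\
&+\frac iN\sum_{i'<j}\big[V(x_{i'}-x_j),\ell_{i'}+\ell_j\big],
\end{aligned}
$$
where
$$
Z=i[\Phi_t(x),\ell]+\int\dot\rho(y)\,\Phi_t(y)\,dy .
$$
All terms except $Z$ are controlled by (2.4), (5.12) and $\|\dot n\|_\infty\lesssim1$.

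Since $\ell u=\mathfrak hu=i\dot u$, we have $\langle u,i[\Phi_t,\ell]u\rangle=-\int\dot\rho\,\Phi_t$. Thus $\pi Z\pi=0$. The expectation of $Z$ is consequently a sum of terms of two types.

The first type is $\langle q\psi,(\int\dot\rho\,\Phi_t)q\psi\rangle$, which is $O(\|q\psi\|e_f^{1/2})$ because $\dot\rho\in L^2$. Up to conjugation and constant factors, the second type is $\langle\varphi,\Phi_t(x)\xi\rangle$ with
$$
\varphi\in\{q\psi,\ell q\psi\},\qquad\xi\in\{\pi\psi,\ell\pi\psi,\ell q\psi\}.
$$
For these vectors,
$$
\|\langle p\rangle\varphi\|\lesssim e_p^{1/2},\qquad g\|\langle p\rangle^2\mathcal K^{1/2}\xi\|\lesssim e_f^{1/2},\qquad\|\langle p\rangle\xi\|\lesssim1 .
$$
By (5.9), each such term is $O(e+\delta)$. This proves (3.3). ∎

## Appendix A. Initial states

*Proof of Corollary 1.2.* Case 1 follows from Theorem 1.1 and $\gamma[\Psi_N^0]=0$. Case 3 is case 1 with $K=\Lambda$.

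For case 2 take $K=\min\{\Lambda,N^{1/3}\}$. By case 1 and unitarity, it suffices to show that $\|(U^*-1)\Psi_N^0\|\to0$. If $K=\Lambda$, then $U=1$. Suppose therefore that $K=N^{1/3}$.

We have $U=W(g\Sigma)$ with $\Sigma=\sum_jB_{x_j}$. For fixed particle positions,
$$
\big\|(W(-g\Sigma)-1)W(\sqrt N\alpha_0)\Omega\big\|^2\le g^2\|\Sigma\|^2+4|\langle\Sigma,\alpha_0\rangle|^2 .
$$
Averaging with respect to $\rho_0^{\otimes N}$ gives
$$
\|(U^*-1)\Psi_N^0\|^2\le\|B\|^2+N\|B\hat\rho_0\|^2+4N^2\Big(\int B|\alpha_0|\,dk\Big)^2 .
$$
We have $B\lesssim|k|^{-3/2}\mathbf 1(|k|>K)$, $\rho_0\in H^4$ and $\langle k\rangle^{7/2}\alpha_0\in L^2$. For $d\le2$ the right side is therefore at most
$$
C\big(K^{-1}+NK^{-11}+N^2K^{-8}\big)\lesssim N^{-1/3}. \qquad ∎
$$
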